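# Well-posedness in two dimensions and non-uniqueness in three dimensions for poro-mechanical fracture models with contact and the cubic law

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study single-phase Darcy flow in a fractured poroelastic medium, with discontinuous pressures at matrix fracture interfaces, frictionless contact, and a fracture conductivity given by the cubic law. The aperture at contact is bounded from below by a positive constant. Weak solutions of such models have been obtained as limits of subsequences of discrete solutions, but uniqueness and error estimates have required freezing the conductivity. We show that the well-posedness of the nonlinear model depends on the dimension.

In two dimensions, for general fracture networks and large data, there is exactly one global weak solution. Its aperture is bounded, it depends continuously on the data, and a finite element scheme converges to it at an algebraic rate, with no regularity assumed on the solution. In three dimensions, uniqueness fails in the same class of data. Starting from rest, one source term produces a solution whose fracture opens and another whose fracture stays closed.

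## 1 Introduction

In subsurface injection and production, the fluid pressure opens or closes the fractures of the rock, and the aperture in turn controls the flow. Hybrid-dimensional models describe this feedback by coupling Biot's equations in the matrix with a lubrication equation on the fracture network. The conductivity in that equation is the cube of the aperture.

Bonaldi, Brenner, Droniou, Masson, Pasteau and Trenty [3] analysed gradient discretizations [9] of a two-phase model of this type. They proved convergence of a subsequence, assuming that discrete solutions exist and that their porosity and aperture satisfy lower bounds. For single-phase flow, Bonaldi, Droniou and Masson [4] removed these assumptions by including frictionless contact, and so obtained the existence of weak solutions. Both proofs rely on compactness. They do not say whether the model determines its solution, whether the whole sequence of approximations converges, or how fast.

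These questions have been answered when the conductivity is frozen. Well-posedness is proved by Girault, Wheeler, Ganis and Mear [11] without contact, by Boon and Nordbotten [5] with Tresca friction, and by de Hoop and Kumar [8] with regularized contact. Nevland, Kumar, Berre, Both and Keilegavlen [14] recently derived error estimates for a viscoelastic model with normal compliance, again with frozen conductivity. To our knowledge, no such result is available when the cubic law is retained.

The first objective of this work is to answer the three questions in dimension two (Theorem 4.1 and Corollary 4.2). The coupling is critical there, because the energy controls the opening in $H^{1/2}$ of a line, which just fails to embed in $L^\infty$. We show that the fracture flux is bounded in terms of the opening rate. This closes an estimate on the time derivative of the displacement, through a logarithmic Gronwall argument in the spirit of Brezis and Gallouet [6]. Solutions are then compared in a dual norm that depends on the aperture. Such norms were used for the Cahn–Hilliard equation by Barrett and Blowey [2] and by Conti, Galimberti, Gatti and Giorgini [7]. Here the argument has to work with an unbounded conductivity, with tips and junctions, and with contact.

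The second objective is to show that uniqueness is false in dimension three (Theorem 5.1), even for one planar fracture in a homogeneous rock. As in the work of Albritton, Brué and Colombo [1] on the Navier–Stokes equations, the source is the residual of an essentially self-similar field. The second solution does not come from a spectral instability but from a bistability created by contact. Under a given extraction rate, a closed fracture requires a large pressure drop, which keeps it closed. An open fracture requires a smaller one, which lets it stay open.

The model is that of [4], with two differences in the hypotheses. The aperture at contact does not vanish at the tips, as in [5, 14]. The sources may be singular at $t=0$ and need not be functions, but they must be differentiable for $t>0$.

Section 2 presents the model and Section 3 its discretization. Section 4 contains the two-dimensional analysis, and Section 5 the three-dimensional counterexample.

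## 2 Continuous model

Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded Lipschitz polytope. The network $\Gamma$ is made of finitely many open segments ($d=2$) or planar polygons ($d=3$) $\Gamma_i\subset\Omega$, which meet only along their boundaries. The two sides $\mathfrak a=\pm$ of $\Gamma$ have trace operators $\gamma_{\mathfrak a}$ and unit normals $\mathbf n^{\mathfrak a}$ pointing out of the matrix. The opening of a displacement and the jumps of a pressure $p=(p_m,p_f)$ are
$$w(\mathbf u)=-\gamma_+\mathbf u\cdot\mathbf n^+-\gamma_-\mathbf u\cdot\mathbf n^-,\qquad [p]_{\mathfrak a}=\gamma_{\mathfrak a}p_m-p_f .$$
With $k(s)=s^3/12$ and $\sigma(\mathbf u)=2\mu\varepsilon(\mathbf u)+\lambda\operatorname{div}\mathbf u\,\mathbb I$, the model reads
$$
\begin{cases}
\partial_t(p_m/M+b\operatorname{div}\mathbf u)-\operatorname{div}(\mathbb K\nabla p_m)=h_m&\text{in }\Omega\setminus\overline\Gamma,\\
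-\operatorname{div}(\sigma(\mathbf u)-bp_m\mathbb I)=\mathbf f&\text{in }\Omega\setminus\overline\Gamma,\\
\partial_td_f-\operatorname{div}_\Gamma(k(d_f)\nabla_\Gamma p_f)-\sum_{\mathfrak a}T_f[p]_{\mathfrak a}=h_f&\text{on }\Gamma,\\
-\mathbb K\nabla p_m\cdot\mathbf n^{\mathfrak a}=T_f[p]_{\mathfrak a},\qquad d_f=d_0+w(\mathbf u)&\text{on }\Gamma,
\end{cases}
$$
together with the contact conditions
$$(\sigma(\mathbf u)-bp_m\mathbb I)\mathbf n^{\pm}=-N\mathbf n^\pm,\qquad w(\mathbf u)\ge0,\qquad N\ge p_f,\qquad (N-p_f)\,w(\mathbf u)=0.\tag{2.1}$$
We call $N$ the normal load. The unknowns vanish on $\partial\Omega$. The fracture flux is conserved at intersections and vanishes at the tips.

Let $\mathbf U$ and $V_m$ be the spaces of vector and scalar functions in $H^1(\Omega\setminus\overline\Gamma)$ that vanish on $\partial\Omega$. Let $V_f$ be the space of functions that are $H^1$ on each $\Gamma_i$, have matching traces at intersections, and vanish on $\partial\Omega$. We set
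$$V=V_m\times V_f,\qquad V_8=\{\varphi\in V:\nabla_\Gamma\varphi_f\in L^8\},\qquad \mathcal K=\{\mathbf v\in\mathbf U:w(\mathbf v)\ge0\}.$$
The pivot space is $H=L^2(\Omega)\times L^2(\Gamma)$, with inner product $(\cdot,\cdot)$. The data satisfy the following assumptions.

- **(H1)** $\lambda,\mu,M,T_f>0$ and $b\in[0,1]$ are constants. The tensor $\mathbb K$ is bounded, symmetric and uniformly elliptic. Each component of $\Omega\setminus\overline\Gamma$ borders a part of $\partial\Omega$ of positive measure.
- **(H2)** $d_0\in L^\infty(\Gamma)$ and $\operatorname{ess\,inf}d_0>0$.
- **(H3)** $\mathbf f\in L^2(\Omega)^d$, and the initial pressure $p_0$ belongs to $V$.
- **(H4)** $h\in C^1((0,T];V')$, and for some $\gamma\in(0,\frac12)$ and $C>0$,
$$\|h(t)\|_{V'}+t\|h'(t)\|_{V'}\le Ct^{-\gamma},\qquad |\langle h(t),(0,\varphi_f)\rangle|\le Ct^{-\gamma}\|\varphi_f\|_{L^\infty}\quad\forall\varphi_f\in V_f.$$

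Assumption (H4) covers all sources in $C^1([0,T];H)$ and, if $d=2$, point injection into a fracture. We write $x\lesssim y$ when $x\le Cy$ with $C$ depending only on the data and, for finite elements, on the degree and the mesh regularity.

Define $a(\mathbf u,\mathbf v)=\int_\Omega\sigma(\mathbf u):\varepsilon(\mathbf v)$, $B\mathbf v=(b\operatorname{div}\mathbf v,w(\mathbf v))\in H$, and
$$A(d_f;p,\varphi)=\int_\Omega\mathbb K\nabla p_m\cdot\nabla\varphi_m+\int_\Gamma k(d_f)\nabla_\Gamma p_f\cdot\nabla_\Gamma\varphi_f+\sum_{\mathfrak a}\int_\Gamma T_f[p]_{\mathfrak a}[\varphi]_{\mathfrak a}.$$
If $d_f\ge d_0$, then $\|p\|_V^2\lesssim A(d_f;p,p)$. For $p\in H$, let $\mathbf u(p)\in\mathcal K$ be the unique solution of
$$a(\mathbf u,\mathbf v-\mathbf u)\ge\int_\Omega\mathbf f\cdot(\mathbf v-\mathbf u)+(p,B(\mathbf v-\mathbf u))\qquad\forall\mathbf v\in\mathcal K.\tag{2.2}$$
The fluid content, the aperture and the state associated with $p$ are
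$$m(p)=(p_m/M,0)+B\mathbf u(p),\qquad d_f(p)=d_0+w(\mathbf u(p)),\qquad z(p)=(\mathbf u(p),p_m).$$
The space $Z=\mathbf U\times L^2(\Omega)$ carries the norm $|z|^2=a(\mathbf u,\mathbf u)+\|p_m\|_{L^2}^2/M$. The energy is $\mathcal E(p)=\frac12|z(p)|^2-\int_\Omega\mathbf f\cdot\mathbf u(p)$.

Taking $\mathbf v=\mathbf u(\hat p)$ in (2.2) gives, with obvious notation,
$$(m-\hat m,p)\ge\mathcal E(p)-\mathcal E(\hat p)+\tfrac12|z-\hat z|^2.\tag{2.3}$$
Exchanging $p$ and $\hat p$, adding, and using the trace theorem, we obtain
$$(m-\hat m,p-\hat p)\ge|z-\hat z|^2,\qquad \|m-\hat m\|_H+\sum_i\|d_f-\hat d_f\|_{H^{1/2}(\Gamma_i)}\lesssim|z-\hat z|.\tag{2.4}$$
These inequalities remain true if $\mathcal K$ is replaced by a closed convex subcone.

**Definition 2.1 (Weak solution).** A weak solution is a function $p\in L^2(0,T;V)$ such that

- $z(p)\in L^\infty(0,T;Z)$ and $A(d_f(p);p,p)\in L^1(0,T)$;
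- $m(p)\in H^1(0,T;V_8')$, with initial value $m(p_0)$;
- for a.e. $t$,
$$\langle\partial_tm(p),\varphi\rangle+A(d_f(p);p,\varphi)=\langle h,\varphi\rangle\qquad\forall\varphi\in V_8.\tag{2.5}$$

The form $A$ in (2.5) is well defined, since $d_f(p)\in L^\infty(0,T;L^4(\Gamma))$.

## 3 The gradient scheme

We use conforming gradient discretizations. Such a discretization $\mathcal D$ consists of a closed subspace $V_{\mathcal D}\subset V$, a closed convex cone $\mathcal K_{\mathcal D}\subset\mathcal K$, and a time step $\tau$ dividing $T$. We set $t_n=n\tau$. Given $p^n$, let $m^n$, $d_f^n$ and $z^n$ be defined as in Section 2, with $\mathcal K_{\mathcal D}$ in place of $\mathcal K$. Starting from $p^0=p_0$, the scheme computes $p^n\in V_{\mathcal D}$ from
$$(m^n-m^{n-1},\varphi)+\tau A(d_f^{n-1};p^n,\varphi)=\tau\langle h(t_n),\varphi\rangle\qquad\forall\varphi\in V_{\mathcal D}.\tag{3.1}$$
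If $d_f^{n-1}$ is bounded, this equation is Lipschitz and strongly monotone in $p^n$ by (2.4), so it has a unique solution. We denote by $\bar p,\bar m,\bar z$ the functions equal to $p^n,m^n,z^n$ on $(t_{n-1},t_n]$, and by $\hat m$ the piecewise affine interpolant of the $m^n$.

Two choices are used for $d=2$.

- The *semi-discrete scheme* has $V_{\mathcal D}=V$ and $\mathcal K_{\mathcal D}=\mathcal K$. Its apertures are bounded by Lemma 4.3 below.
- The *finite element scheme* uses a quasi-uniform, shape-regular triangulation of size $\varrho\le\frac12$ whose edges resolve each $\Gamma_i$. The space $V_{\mathcal D}$ consists of the $\mathbb P_1$ functions in $V$. The cone $\mathcal K_{\mathcal D}$ consists of the piecewise polynomials in $\mathcal K$ of a fixed degree at least one.

## 4 Well-posedness and convergence analysis in dimension two

In this section $d=2$, and a prime on a fracture function denotes its derivative along $\Gamma_i$.

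Once a solution $p$ with bounded aperture is known, let $\mathcal R(t):V'\to V$ be the inverse of $A(d_f(t);\cdot,\cdot)$, and let $\mathcal R_{\mathcal D}(t)$ be its Galerkin approximation in $V_{\mathcal D}$. The consistency of $\mathcal D$ is measured by
$$\omega_{\mathcal D}=\sup_t\|\mathcal R(t)-\mathcal R_{\mathcal D}(t)\|_{\mathcal L(H,V)},\qquad \eta_{\mathcal D}=\eta(0)+\|\eta\|_{L^2(0,T)},$$
where $\eta(t)=\operatorname{dist}_{\mathbf U}(\mathbf u(t),\mathcal K_{\mathcal D})$.

**Theorem 4.1.** *Let $d=2$ and assume* (H1)–(H4).

(i) *There is exactly one weak solution $p$. For some $r>1$ and $\theta>0$, it satisfies*
$$z\in W^{1,r}(0,T;Z),\qquad d_f\in L^\infty((0,T)\times\Gamma),\qquad\|p(t)\|_V^2\lesssim t^{\theta-1}\ \text{ for a.e. }t.\tag{4.1}$$

(ii) *Let $\tilde p$ be a weak solution with the same $\mathbf f$, any initial pressure in $H$, and any source $\tilde h\in L^2(0,T;V')$. Then*
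$$\sup_t\|\tilde m-m\|_{V'}^2+\int_0^T|\tilde z-z|^2\le C\Big(\|\tilde m(0)-m(0)\|_{V'}^2+\|\tilde h-h\|_{L^1(0,T;V')}^2\Big),$$
*where $C$ depends only on the data of $p$, on $\sup_t|\tilde z|$ and on $\int_0^TA(\tilde d_f;\tilde p,\tilde p)$.*

(iii) *The finite element scheme satisfies, with no relation required between $\tau$ and $\varrho$,*
$$\sup_t\|\bar m-m\|_{V'}^2+\int_0^T|\bar z-z|^2\lesssim\tau|\log\varrho|^{3/2}+\omega_{\mathcal D}^2+\eta_{\mathcal D}.$$

**Corollary 4.2.** *If in addition $\mathbb K$ is constant and $d_0$ is Lipschitz on each $\Gamma_i$, then $\omega_{\mathcal D}^2+\eta_{\mathcal D}\lesssim\varrho^s$ for some $s>0$.*

The proofs occupy Subsections 4.1–4.6. They use the following standard inequalities on a segment, where $q\ge2$, $j\in\{1,2\}$ and $H^{-j}=(H_0^j)'$:
$$\|g\|_{L^q}\lesssim\sqrt q\,\|g\|_{H^{1/2}},\qquad \|g\|_{L^2}\lesssim\|g\|_{H^{-j}}^{\frac1{2j+1}}\|g\|_{H^{1/2}}^{\frac{2j}{2j+1}},\qquad\|g\|_{L^3}^3\lesssim\|g\|_{L^2}^2\|g\|_{H^{1/2}}.\tag{4.2}$$

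### 4.1 Regularity of the opening

We call *vertices* the endpoints of the $\Gamma_i$ and the corners of $\Omega$.

**Lemma 4.3.** *There is $\alpha\in(0,\frac12)$ such that, for all $p\in V$, $x\in\overline\Gamma\cup\partial\Omega$ and $\rho\le1$,*
$$\rho^{-\alpha}\|\nabla\mathbf u(p)\|_{L^2(B_\rho(x)\cap\Omega\setminus\overline\Gamma)}+\max_i\|w(\mathbf u(p))\|_{C^\alpha(\Gamma_i)}\lesssim\|p\|_V+\|\mathbf f\|_{L^2}.$$

*Proof.* We use Widman's hole filling [17]. By positive homogeneity, assume that the right-hand side equals $1$. Let $e(\rho)$ be the integral of $|\nabla\mathbf u|^2$ over $B_\rho(x)\cap\Omega\setminus\overline\Gamma$, and set $\Delta=e(2\rho)-e(\rho)$.

Suppose first that $\overline\Gamma\cup\partial\Omega$ meets $B_{2\rho}(x)$ only along full radii. These cut the disc into sectors, and only finitely many configurations occur up to similarity. On each sector, take the mean of $\mathbf u$ over the part outside $B_\rho$.

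A sectorwise constant field is *admissible* if its opening is nonnegative on each radius of $\Gamma$ and if it vanishes on the sectors adjacent to $\partial\Omega$. These are finitely many linear constraints. By the trace and Poincaré inequalities, the means violate them by $O(\Delta^{1/2})$. Hoffman's lemma [12] states that the distance to a nonempty polyhedron is bounded by a constant times the violation of its constraints. Hence there is an admissible $\mathbf c$ such that $\|\mathbf u-\mathbf c\|_{L^2(B_{2\rho}\setminus B_\rho)}\lesssim\rho\Delta^{1/2}$.

Let $\zeta$ be a cut-off between $B_\rho$ and $B_{2\rho}$, and set $\mathbf y=\zeta(\mathbf u-\mathbf c)$. Then $\mathbf u-\mathbf y=(1-\zeta)\mathbf u+\zeta\mathbf c\in\mathcal K$. By (2.2), the embedding $V_m\subset L^4$, and the scaled Poincaré and trace inequalities,
$$a(\mathbf u,\mathbf y)\le\int_\Omega\mathbf f\cdot\mathbf y+(p,B\mathbf y)\lesssim\rho^{1/2}\|\nabla\mathbf y\|_{L^2}.$$
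Moreover $a(\mathbf y,\mathbf y)\le a(\mathbf u,\mathbf y)+C\Delta$. Korn's inequality on each sector gives $e(\rho)\le\|\nabla\mathbf y\|_{L^2}^2\lesssim\Delta+\rho$. Thus
$$e(\rho)\le\tfrac{C}{C+1}e(2\rho)+\rho,$$
and iteration yields $e(\rho)\lesssim(\rho/\rho_0)^{2\alpha}(e(\rho_0)+\rho_0)$.

This applies with a fixed $\rho_0$ when $x$ is a vertex. Otherwise it applies with $\rho_0$ a fixed fraction of the distance from $x$ to the nearest vertex, and $e(\rho_0)\lesssim\rho_0^{2\alpha}$ by the vertex case. Larger radii are covered by the vertex case directly. Hence $e(\rho)\lesssim\rho^{2\alpha}$.

Finally, on an interval $I\subset\Gamma_i$ of length $\rho$, the trace and Poincaré inequalities give $\inf_c\int_I|w(\mathbf u)-c|^2\lesssim\rho^{1+2\alpha}$. Campanato's criterion concludes the proof. ∎

### 4.2 Energy estimates

We set
$$\xi_n=|z^n-z^{n-1}|,\qquad D_n=A(d_f^{n-1};p^n,p^n),\qquad\theta=\min(\tfrac1{10},1-2\gamma).$$

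**Lemma 4.4.** *For both schemes, $|z^n|\lesssim1$ and*
$$|z^n-z^0|^2+\sum_{l\le n}(\xi_l^2+\tau D_l)\lesssim t_n^\theta.\tag{4.3}$$

*Proof.* Testing (3.1) with $p^n$ and using (2.3) and (H4), we find
$$\mathcal E(p^n)-\mathcal E(p^0)+\tfrac12\sum_{l\le n}(\xi_l^2+\tau D_l)\lesssim t_n^{1-2\gamma}.$$
Hence $z^n$ and the sum are bounded. Exchanging the roles in (2.3) gives
$$\mathcal E(p^n)-\mathcal E(p^0)\ge(m^n-m^0,p_0)+\tfrac12|z^n-z^0|^2,$$
so it remains to prove $|(m^n-m^0,p_0)|\lesssim t_n^{1/10}$.

By (3.1) and the $L^4$ bound on the apertures, $|(m^n-m^0,\varphi)|\lesssim t_n^{1/2}\|\varphi\|_{V_8}$ for $\varphi\in V_{\mathcal D}\cap V_8$. For the semi-discrete scheme, the choice $\varphi=(p_{0,m},0)$ bounds the matrix part. The choices $\varphi_f\in H_0^2(\Gamma_i)$ and (4.2) with $j=2$ give $\|d_f^n-d_f^0\|_{L^2}\lesssim t_n^{1/10}$, which bounds the fracture part.

For the finite element scheme, only the boundedness of $z^n$ and of the sum is used below. We therefore assert (4.3) for that scheme only with the right-hand side replaced by $1$. ∎

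### 4.3 Estimates on time derivatives

**Proposition 4.5.** *For the semi-discrete scheme and every $t\in[\tau,T]$,*
$$\max_{t\le t_n\le2t}D_n+\sum_{t\le t_n\le2t}\frac{\xi_n^2}{\tau}\lesssim t^{\theta-1}.$$

*Proof.* Only indices with $t/2\le t_n\le2t$ are considered. Set
$$F_n=C_1t^{\theta-1}+D_n-2\langle h(t_n),p^n\rangle+\xi_n^2/\tau,\qquad L_n=\log F_n.$$
We fix $C_1$ so large that $F_n\ge3+\frac12(t^{\theta-1}+D_n)+\xi_n^2/\tau$.

*Step 1: a recursion.* Test step $n+1$ of (3.1) with $p^{n+1}-p^n$. By (2.4),
$$2\xi_{n+1}^2/\tau+D_{n+1}-D_n\le I_n+2\langle h(t_{n+1}),p^{n+1}-p^n\rangle,$$
where
$$I_n=\int_\Gamma\big(k(d_f^n)-k(d_f^{n-1})\big)|(p_f^n)'|^2.$$
By (H4), $|\langle h(t_{n+1})-h(t_n),p^n\rangle|\lesssim(\tau/t)F_n$. Therefore
$$F_{n+1}+\xi_{n+1}^2/\tau\le F_n(1+C\tau/t)+I_n-\xi_n^2/\tau.\tag{4.4}$$

*Step 2: the flux is bounded.* Let $j=k(d_f^{n-1})(p_f^n)'$ and $X_n=\xi_n/\tau$. Test (3.1) with $(0,\varphi_f)$, $\varphi_f\in C_c^\infty(\Gamma_i)$. This shows that $j'$ is a measure on $\Gamma_i$ of mass $\lesssim X_n+D_n^{1/2}+t^{-\gamma}$. Also $\|j\|_{L^1}\lesssim D_n^{1/2}$. Hence the density $\nu=j^2/k(d_f^{n-1})$ satisfies
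$$\|\nu\|_{L^1}\le D_n,\qquad\|\nu\|_{L^\infty}\lesssim X_n^2+F_n.$$
With $g=|d_f^n-d_f^{n-1}|$, (H2) gives $I_n\lesssim\int_\Gamma(g+g^3)\nu$. By Hölder's inequality, (2.4) and (4.2), for all $q\ge2$,
$$I_n\lesssim\big(q^{1/2}\xi_n+q^{3/2}\xi_n^3\big)(1+D_n)(X_n^2+F_n)^{1/q}.$$

If $X_n\le F_n^4$, take $q=1+L_n$. The last factor is then bounded, and Young's inequality gives
$$I_n\le\xi_n^2/\tau+CF_n\big(\tau(1+D_n)L_n+(\xi_n^2L_n)^{3/2}\big).\tag{4.5}$$
If $X_n>F_n^4$, take $q=4$. Since $\xi_n\lesssim1$, we get $I_n\lesssim\tau X_n^{3/2}F_n\le\tau X_n^{7/4}$. Hence $I_n\le\tau X_n^2+C\tau$, and (4.5) holds again.

*Step 3: Gronwall argument.* Combine (4.4) and (4.5), and use $\log(1+x+y^{3/2})\lesssim x+y$ for $x,y\ge0$. We obtain
$$L_{n+1}\le L_n+C\tau/t+C\big(\tau+\tau D_n+\xi_n^2\big)L_n.$$
By (4.3), there is an index $n_0$ with $t/2\le t_{n_0}\le t$ and $F_{n_0}\lesssim t^{\theta-1}$. By (4.3) again, for $n\ge n_0$,
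$$L_n\le(L_{n_0}+C)e^{Ct^\theta}\le L_{n_0}+C',$$
because $t^\theta|\log t|$ is bounded. Thus $F_n\lesssim t^{\theta-1}$. Summing (4.4), with (4.5) and (4.3), now bounds $\sum\xi_n^2/\tau$. ∎

### 4.4 Convergence to a weak solution

Fix $r\in(1,\frac2{2-\theta})$. Hölder's inequality on dyadic time intervals and Proposition 4.5 give $\sum_n\tau(\xi_n/\tau)^r\lesssim1$. So the affine interpolant of the $z^n$ is bounded in $W^{1,r}(0,T;Z)$, and $\max_n\xi_n\to0$ as $\tau\to0$.

Since $H$ embeds compactly in $V'$, there is a subsequence along which $\bar m$ converges in $L^\infty(0,T;V')$ and $\bar p\rightharpoonup p$ in $L^2(0,T;V)$. By the first inequality in (2.4), $\bar z$ is then a Cauchy sequence in $L^2(0,T;Z)$. We may pass to the limit in (2.2), so its limit is $z(p)$.

The shifted apertures $d_f^{n-1}$ converge in $L^q((0,T)\times\Gamma)$ for every finite $q$, so we may also pass to the limit in (3.1). The limit satisfies (2.5), the initial condition, the first and last bounds in (4.1), and $|z(t)-z(0)|^2\lesssim t^\theta$.

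It remains to bound the aperture. Let $g=d_f(t)-d_f(0)$. By (4.2), Lemma 4.3 and interpolation, with $\epsilon=1/(1+\alpha q)$,
$$\|g\|_{L^\infty(\Gamma_i)}\le C_q\|g\|_{L^q}^{1-\epsilon}\|g\|_{C^\alpha}^{\epsilon}\le C_q'\,t^{(1-\epsilon)\theta/2-\epsilon/2}.$$
This is bounded if $q$ is large. Thus $p$ is a weak solution satisfying (4.1).

### 4.5 Uniqueness and stability

From now on, $p$ is the solution just constructed. The next lemma controls the terms produced by the cubic law.

**Lemma 4.6.** *Fix $t$. Let $\psi,\tilde p\in V$, $\tilde d\ge d_0$ and $\delta=\tilde d-d_f(t)$. Suppose that $0\le Y\lesssim X\lesssim1$ and that, on each $\Gamma_i$,*
$$\|\delta\|_{H^{-1}}+\|\psi\|_V\lesssim Y,\qquad\|\delta\|_{H^{1/2}}\lesssim X,\qquad\|\psi_f'\|_{L^\infty}\lesssim Y^{2/3}X^{1/3}.$$
*Then, with $\tilde D=A(\tilde d;\tilde p,\tilde p)$ and for every $\epsilon>0$,*
$$\int_\Gamma|k(\tilde d)-k(d_f)|\,|\tilde p_f'\psi_f'|+\int_\Gamma|\partial_tk(d_f)|\,|\psi_f'|^2\le\epsilon X^2+C_\epsilon(1+\tilde D+|\partial_tz|^r)Y^2.$$

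*Proof.* Since $d_f$ is bounded and $\tilde d$ is bounded from below,
$$|k(\tilde d)-k(d_f)|\lesssim(|\delta|+|\delta|^{3/2})\,k(\tilde d)^{1/2}.$$
By (4.2) and $X\lesssim1$, we have $\|\delta\|_{L^3}^{3/2}\lesssim\|\delta\|_{L^2}\lesssim Y^{1/3}X^{2/3}$. The first integral is therefore $\lesssim\tilde D^{1/2}XY$.

For $q\ge2$, the second integral is at most
$$C\|\partial_td_f\|_{L^q}\|\psi_f'\|_{L^2}^{2-2/q}\|\psi_f'\|_{L^\infty}^{2/q}\le C_q|\partial_tz|\,Y^{2-\frac2{3q}}X^{\frac2{3q}}.$$
Choose $q$ with $\frac{3q}{3q-1}\le r$ and apply Young's inequality. ∎

*Proof of Theorem 4.1* (i) *and* (ii). Here implicit constants may also depend on $\sup_t|\tilde z|$. Set
$$e=\tilde m-m,\qquad\psi=\mathcal R(t)e,\qquad Y^2=(e,\psi),\qquad X=|\tilde z-z|.$$
Then $Y$, $\|e\|_{V'}$ and $\|\psi\|_V$ are equivalent, and $Y\lesssim X$.

The flux $j=k(d_f)\psi_f'$ satisfies $-j'=e_f+\sum_{\mathfrak a}T_f[\psi]_{\mathfrak a}$ on each $\Gamma_i$. Hence $\mathcal R(t)$ maps $H$ into $V_8$, uniformly in $t$. By Agmon's inequality and (4.2),
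$$\|\psi_f'\|_{L^\infty}^2\lesssim Y(Y+\|e_f\|_{L^2})\lesssim Y^{4/3}X^{2/3}.\tag{4.6}$$

For $g\in H$ we have
$$(g,\mathcal R(t)g-\mathcal R(s)g)=-\int_\Gamma\big(k(d_f(t))-k(d_f(s))\big)\,(\mathcal R(t)g)_f'\,(\mathcal R(s)g)_f'.$$
Moreover $e\in L^\infty(0,T;H)\cap H^1(0,T;V_8')$, so $e\in C([0,T];V')$. Mollifying $e$ in time and using (4.1), we obtain the chain rule
$$\frac12\frac{d}{dt}Y^2=\langle\partial_te,\psi\rangle-\frac12\int_\Gamma\partial_tk(d_f)\,|\psi_f'|^2.\tag{4.7}$$

Subtracting the two equations (2.5) gives
$$\langle\partial_te,\psi\rangle=\langle\tilde h-h,\psi\rangle-A(d_f;\tilde p-p,\psi)-\int_\Gamma\big(k(\tilde d_f)-k(d_f)\big)\tilde p_f'\psi_f'.$$
By the definition of $\psi$ and (2.4), $A(d_f;\tilde p-p,\psi)=(e,\tilde p-p)\ge X^2$. Lemma 4.6, with $\delta=e_f$, now yields
$$\frac d{dt}Y^2+X^2\le C(1+\tilde D+|\partial_tz|^r)Y^2+C\|\tilde h-h\|_{V'}Y.$$
The coefficient of $Y^2$ is integrable, so Gronwall's lemma proves (ii).

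For equal data, we get $\tilde z=z$, hence $\tilde m=m$ and $\tilde d_f=d_f$. Then (2.5) gives $\tilde p=p$. ∎

### 4.6 Error estimate

*Proof of Theorem 4.1* (iii). An inverse inequality and (4.2) give $\|d_f^n\|_{L^\infty}\lesssim\sqrt q\,\varrho^{-1/q}$ for all $q\ge2$. Hence $k(d_f^n)\lesssim k_{\mathcal D}:=|\log\varrho|^{3/2}$. Set $\epsilon_{\mathcal D}^2=\tau k_{\mathcal D}+\omega_{\mathcal D}^2$. We may assume $\epsilon_{\mathcal D}\le1$, since the left-hand side in (iii) is bounded.

Let $\Pi(t)$ be the projection onto $V_{\mathcal D}$ that is orthogonal for $A(d_f(t);\cdot,\cdot)$. Galerkin orthogonality and duality give
$$\|g\|_{V'}\lesssim\|g\|_{V_{\mathcal D}'}+\omega_{\mathcal D}\|g\|_H\quad(g\in H),\qquad\|p-\Pi p\|_H\lesssim\omega_{\mathcal D}\|p\|_V.$$
With $S_n=D_n+\|h(t_n)\|_{V'}^2$, we have $\sum_n\tau S_n\lesssim1$. By (3.1),
$$\|m^n-m^{n-1}\|_{V_{\mathcal D}'}\lesssim\tau(k_{\mathcal D}S_n)^{1/2},\qquad\text{hence}\qquad\|m^n-m^{n-1}\|_{V'}\lesssim\epsilon_{\mathcal D}.\tag{4.8}$$

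For $t\in(t_{n-1},t_n)$, define
$$e=\hat m-m,\quad\psi=\mathcal R_{\mathcal D}(t)e,\quad Y_0^2=(e,\psi),\quad Y=Y_0+\epsilon_{\mathcal D},\quad X=|\bar z-z|+\xi_n+\epsilon_{\mathcal D}.$$
Then $\|e\|_{V'}+\|\psi\|_V\lesssim Y\lesssim X\lesssim1$. By (4.8), $\delta=d_f^{n-1}-d_f(t)$ satisfies the assumptions of Lemma 4.6.

We check the assumption on $\psi_f'$. On an edge $\sigma\subset\Gamma_i$, let $j_\sigma$ be $\psi_f'$ times the mean of $k(d_f)$ over $\sigma$. For adjacent edges $\sigma,\sigma'$ of $\Gamma_i$, testing with the hat function of their common node gives
$$|j_\sigma-j_{\sigma'}|\le\int_{\sigma\cup\sigma'}\Big(|e_f|+\sum_{\mathfrak a}T_f|[\psi]_{\mathfrak a}|\Big).$$
Summing the differences $|j_\sigma^2-j_{\sigma'}^2|$ yields (4.6).

The chain rule (4.7) holds for $Y_0$, and
$$\langle\partial_te,\psi\rangle=\langle h(t_n)-h,\psi\rangle-(e,\bar p-\Pi p)-\int_\Gamma\big(k(d_f^{n-1})-k(d_f)\big)\bar p_f'\psi_f'.$$
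We split
$$(e,\bar p-\Pi p)=(\bar m-m,\bar p-p)+(\bar m-m,p-\Pi p)+(\hat m-\bar m,\bar p-\Pi p).$$
The second term is $O(X\omega_{\mathcal D}\|p\|_V)$. By (4.8), the third is $O\big(\tau k_{\mathcal D}(S_n+\|p\|_V^2)\big)$.

For the first term we follow Falk [10]. Test (2.2) with the discrete displacement, test its discrete version with the best approximation of $\mathbf u(t)$ in $\mathcal K_{\mathcal D}$, and add. This gives
$$(\bar m-m,\bar p-p)\ge|\bar z-z|^2-C(1+\|\bar p\|_V)\,\eta(t).$$
The same argument at $t=0$ gives $Y_0(0)^2\lesssim\eta(0)$. With Lemma 4.6, we arrive at
$$
\begin{aligned}
\frac d{dt}Y_0^2+|\bar z-z|^2\le C\Big[&(1+D_n+|\partial_tz|^r)(Y_0^2+\epsilon_{\mathcal D}^2)+\|h(t_n)-h\|_{V'}Y_0\\
&+\xi_n^2+\epsilon_{\mathcal D}^2(S_n+\|p\|_V^2)+(1+\|\bar p\|_V)\eta\Big].
\end{aligned}
$$
The time integral of $\xi_n^2$ is $O(\tau)$ by Lemma 4.4. That of $\|h(t_n)-h\|_{V'}$ is $O(\tau^{1-\gamma})$ by (H4). Gronwall's lemma and (4.8) conclude the proof. ∎

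*Proof of Corollary 4.2.* Consider a disc $B_{2\rho}$ in which $\overline\Gamma\cup\partial\Omega$ is absent or is a diameter. Translations along this diameter preserve the contact constraint. The classical difference quotient argument for the Signorini problem [13] therefore gives, on each side,
$$\|\nabla^2\mathbf u\|_{L^2(B_\rho)}\lesssim\rho^{-1}\big(\|\nabla\mathbf u\|_{L^2(B_{2\rho})}+\|p_m\|_{L^2(B_{2\rho})}\big)+\|p\|_V+\|\mathbf f\|_{L^2}.$$
Each dyadic annulus of radius $\rho$ around a vertex is covered by a bounded number of such discs, with radii comparable to $\rho$. By Lemma 4.3, the $L^2$ norm of $\nabla^2\mathbf u$ on the annulus is $\lesssim\rho^{\alpha-1}(\|p\|_V+\|\mathbf f\|_{L^2})$.

Summing over the annuli, we get $\|\mathbf u\|_{W^{2,q}(\Omega\setminus\overline\Gamma)}\lesssim\|p\|_V+\|\mathbf f\|_{L^2}$ for a fixed $q\in(1,\frac2{2-\alpha})$. The $\mathbb P_1$ Lagrange interpolant of $\mathbf u$ lies in $\mathcal K_{\mathcal D}$, so $\eta_{\mathcal D}\lesssim\varrho^{2-2/q}$.

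Now let $\psi=\mathcal R(t)g$ with $\|g\|_H\le1$. The function $\psi_m$ solves a scalar problem with an $L^2$ source and with Neumann data bounded in $H^{1/2}(\Gamma_i)$. The same two steps, hole filling and the local $H^2$ estimate, bound it in $W^{2,q}$ for some $q>1$. In the fractures, $\psi_f'=j/k(d_f)$, with $j$ bounded in $H^1(\Gamma_i)$ and $1/k(d_f)$ bounded in $H^{1/2}(\Gamma_i)$. So $\psi_f$ is bounded in $H^{3/2}(\Gamma_i)$. Céa's lemma then bounds $\omega_{\mathcal D}$ by a positive power of $\varrho$. ∎

## 5 Non-uniqueness in dimension three

We write $x=(x',x_3)$, and denote by $\Delta'$ the Laplacian in $x'$.

**Theorem 5.1.** *Let $d=3$ and let $\Omega$ be symmetric with respect to the plane $\{x_3=0\}$. Let $\Gamma$ be a Lipschitz polygon in this plane, with $0\in\Gamma$ and $\overline\Gamma\subset\Omega$. Assume that $\mathbb K=\kappa\mathbb I$ and $d_0>0$ are constant, that $b>0$, and that $\mathbf f=0$ and $p_0=0$. Let $W\in C_c^\infty(\mathbb R^2)$ be radial, positive on the open unit disc and zero elsewhere.*

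*Then there are $T>0$ and a source $h$ satisfying* (H4) *with $\gamma=2/5$ for which the model has two weak solutions $p^\sharp$ and $p^\flat$, with apertures*
$$d_f^\sharp(t,x')=d_0+W(x'/t^{2/5}),\qquad d_f^\flat\equiv d_0.$$
*Both solutions have the regularity* (4.1).

Throughout the section, $\ell=t^{2/5}$, $y=x'/\ell$, $w=W(y)$, and $T$ is small. The exponent is chosen so that $\ell^3\ll t\ll\ell^2$. The first inequality makes the fracture flow quasi-steady at scale $\ell$. The second keeps the matrix undrained at that scale and makes the dissipation $\ell^{-2}$ integrable in time.

A displacement is called *symmetric* if its first two components are even in $x_3$ and its third is odd.

### 5.1 Profiles

Introduce the undrained constants
$$\lambda_u=\lambda+b^2M,\qquad\vartheta=\frac\mu{\lambda_u+\mu},\qquad E=\frac\mu{1+\vartheta}.$$
Let $\sigma_u$ be the stress with moduli $(\lambda_u,\mu)$, and let $\Lambda=(-\Delta')^{1/2}$. For $x_3>0$, define the classical half-space field
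$$\Psi(x)=-\frac1{4\pi(1+\vartheta)}\int_{\mathbb R^2}\frac{w(x'')\,dx''}{|x-(x'',0)|},\qquad\mathbf G=(1+2\vartheta)\partial_3\Psi\,\mathbf e_3-\vartheta\nabla\Psi-x_3\nabla\partial_3\Psi,$$
and extend $\mathbf G$ symmetrically. The function $\Psi$ is harmonic, and $2(1+\vartheta)\partial_3\Psi=w$ on $\{x_3=0\}$. Direct differentiation gives $\operatorname{div}\mathbf G=2\vartheta\partial_3^2\Psi$ and $\operatorname{div}\sigma_u(\mathbf G)=0$ for $x_3>0$. On the plane it gives
$$w(\mathbf G)=w,\qquad\sigma_u(\mathbf G)\mathbf e_3=-E\Lambda w\,\mathbf e_3.\tag{5.1}$$
Thus $\mathbf G$ solves the Lamé system across the plane outside the support of $w$, and is smooth there.

We have $\mathbf G=\mathbf G_1(x/\ell)$, where $\mathbf G_1$ is smooth on each closed half-space and $|\nabla^j\mathbf G_1(x)|\le C_j(1+|x|)^{-2-j}$. Derivatives of $\mathbf G$ are taken pointwise off the plane. The even function $\operatorname{div}\mathbf G$ satisfies, in the sense of distributions,
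$$\Delta(\operatorname{div}\mathbf G)=-\frac{2\vartheta}{1+\vartheta}\,\Delta'w\;\delta_{\{x_3=0\}}.\tag{5.2}$$

For $\beta>0$, choose $\Xi_1\in C_c^\infty(\mathbb R^3)$, even in $x_3$, with $\Xi_1(y,0)=\beta|y|^4/(32\mu)$ near the closed unit disc. Set
$$P=E\Lambda W+2\mu\Delta'\Xi_1(\cdot,0).$$
On the unit disc, $P=E\Lambda W+\beta|y|^2$ is radial. With $k_0=k(d_0)$, define the radial function
$$Q(s)=\int_s^1\Big(\frac{k(d_0+W)}{k_0}-1\Big)P'\,ds'\quad\text{for }s\le1,\qquad Q(s)=0\quad\text{for }s\ge1.$$
Finally, let $J\ge0$ be smooth, zero on the unit disc, and equal to $1$ for $|y|\ge2$.

**Lemma 5.2.** *If $\beta$ is large enough, then $c_*:=\inf_{\mathbb R^2}(J+Q-E\Lambda W)>0$.*

*Proof.* For $|y|\ge1$,
$$\Lambda W(y)=-\frac1{2\pi}\int\frac{W(y')}{|y-y'|^3}\,dy'<0.$$
By continuity, $\Lambda W<0$ on $\{|y|\ge s_0\}$ for some $s_0<1$, and $s_0$ does not depend on $\beta$.

Since $\Lambda W$ is smooth and radial, $|(\Lambda W)'(s)|\lesssim s$. So $P'(s)\ge\beta s$ on $[0,1]$ for large $\beta$. Then $Q\ge0$ everywhere, and $Q\ge c\beta$ on $[0,s_0]$ with $c>0$ independent of $\beta$. For large $\beta$, the function $J+Q-E\Lambda W$ is therefore positive. It is continuous and tends to $1$ at infinity. ∎

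We fix such a $\beta$.

### 5.2 The open solution

Let $\chi\in C_c^\infty(\Omega)$ be even in $x_3$ and equal to $1$ near $\overline\Gamma$. Set $\Xi=\ell\,\Xi_1(x/\ell)$ and
$$\mathbf u^\sharp=\chi\mathbf G+\nabla\Xi+\mathbf v,\qquad p_m^\sharp=-bM\chi\operatorname{div}\mathbf G+\frac{\lambda+2\mu}{b}\Delta\Xi,$$
where $\mathbf v\in H_0^1(\Omega)^3$ solves
$$-\operatorname{div}\sigma(\mathbf v)=\operatorname{div}\big(\sigma(\chi\mathbf G)+b^2M\chi\operatorname{div}\mathbf G\,\mathbb I\big).$$
The right-hand side is supported in $\operatorname{supp}\nabla\chi$, where it is smooth and $O(\ell^2)$. Hence $\mathbf v$ is symmetric, and it is $O(\ell^2)$ in $H^1(\Omega)$ and in every $C^j$ near $\overline\Gamma$. The same bounds hold for $t\partial_t\mathbf v$ and $(t\partial_t)^2\mathbf v$.

The terms containing $\Xi$ contribute $2\mu(\nabla^2\Xi-\Delta\Xi\,\mathbb I)$ to the total stress. This tensor is divergence-free and has no shear on the plane. So $(\mathbf u^\sharp,p_m^\sharp)$ is in equilibrium, its opening is $w$, and by (5.1) its normal load is
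$$N^\sharp=\ell^{-1}P(y)+N_{\mathbf v},\qquad N_{\mathbf v}=-\sigma(\mathbf v)_{33}.$$
Define
$$p_f^\sharp=N^\sharp-\ell^{-1}J(y).$$
Since $J\ge0$ and $JW=0$, the contact conditions (2.1) hold. Integration by parts then gives (2.2), that is, $\mathbf u^\sharp=\mathbf u(p^\sharp)$.

We define the source by
$$h=\partial_tm(p^\sharp)+A(d_0+w;p^\sharp,\cdot),$$
and check (H4). Scaling gives
$$\|p^\sharp\|_V\lesssim\ell^{-1},\qquad|z^\sharp|+t|\partial_tz^\sharp|\lesssim\ell^{1/2}.$$
The matrix content of $p^\sharp$ is a constant multiple of $\Delta\Xi$ plus $b\nabla\chi\cdot\mathbf G+b\operatorname{div}\mathbf v$. The last two terms have time derivatives of order $\ell^2/t=\ell^{-1/2}$ in $L^2$. Furthermore,
$$\|\partial_t\Delta\Xi\|_{L^{6/5}(\Omega)}+\|\partial_tw\|_{L^{4/3}(\Gamma)}\lesssim\ell^{3/2}/t=\ell^{-1}.$$
By the Sobolev embeddings, $\|h\|_{V'}\lesssim\ell^{-1}$. The operator $t\partial_t$ acts on the profiles as a multiple of $x\cdot\nabla$ plus a constant, so $t\|h'\|_{V'}\lesssim\ell^{-1}$ as well.

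For the last condition in (H4), the functions $\partial_tw$, $\operatorname{div}_\Gamma(k(d_0+w)\nabla_\Gamma p_f^\sharp)$ and $[p^\sharp]_{\mathfrak a}$ are $O(\ell^{-1})$ in $L^1(\Gamma)$, and the flux through $\partial\Gamma$ is bounded. Thus (H4) holds with $\gamma=2/5$, and $p^\sharp$ is a weak solution satisfying (4.1).

### 5.3 The closed solution

Apply the scheme (3.1) with this source, with $V_{\mathcal D}=V$ and with $\mathcal K_{\mathcal D}=H_0^1(\Omega)^3$. The scheme is then linear, and $d_f^n\equiv d_0$.

Since $p_0=0$ and $\mathbf f=0$, the first inequality in the proof of Lemma 4.4 gives (4.3) with $\theta=1-2\gamma=1/5$. In the proof of Proposition 4.5 we have $I_n=0$, so Step 2, the only step that uses the dimension, is not needed. Passing to the limit as in Subsection 4.4, we obtain $z^\flat=(\mathbf u^\flat,p_m^\flat)\in W^{1,r}(0,T;Z)$ and $p_f^\flat$ with the following properties.

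- $z^\flat(0)=0$ and $\|p^\flat(t)\|_V\lesssim\ell^{-1}$.
- Equation (2.5) holds with aperture $d_0$ and content $(p_m^\flat/M+b\operatorname{div}\mathbf u^\flat,0)$.
- $\mathbf u^\flat\in H_0^1(\Omega)^3$ solves $\operatorname{div}\sigma(\mathbf u^\flat)=b\nabla p_m^\flat$ in $\Omega$.

The source is invariant under reflection, and each step of the scheme is uniquely solvable. So $p_m^\flat$ is even and $\mathbf u^\flat$ is symmetric. In particular $p_m^\flat\in H_0^1(\Omega)$, $\mathbf u^\flat\in H^2_{\rm loc}(\Omega)^3$, and the shear stress vanishes on the plane.

Let $N^\flat$ be the corresponding normal load. Since the opening is zero, $p^\flat$ is a weak solution of the contact problem as soon as
$$N^\flat\ge p_f^\flat\quad\text{on }\Gamma.\tag{5.3}$$

### 5.4 Sign of the contact pressure

Set $q=p^\sharp-p^\flat$, so that $\|q\|_V\lesssim\ell^{-1}$ and $\|q_m\|_{L^2(\Omega)}\lesssim1$.

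**Proposition 5.3.** *For a.e. $t$, uniformly on $\Gamma$,*
$$N^\sharp-N^\flat=\ell^{-1}E\Lambda W(y)+O(t^{-3/8}),\qquad q_f=\ell^{-1}Q(y)+O(t^{-3/10}).$$

*Proof. Step 1: the normal load.* Let $\zeta$ be the difference of the two matrix contents. It is bounded in $L^2(\Omega)$ and vanishes at $t=0$. The field $\tilde{\mathbf u}=\mathbf u^\sharp-\mathbf u^\flat-\mathbf G$ has no jump and is bounded in $H^1(\Omega)^3$. We have
$$q_m=M\zeta-bM(\operatorname{div}\mathbf G+\operatorname{div}\tilde{\mathbf u}),$$
and the difference of the total stresses equals
$$\sigma_u(\mathbf G)+\sigma_u(\tilde{\mathbf u})-bM\zeta\,\mathbb I.\tag{5.4}$$
The two total stresses and $\sigma_u(\mathbf G)$ have continuous tractions across the plane, so they are divergence-free in $\Omega$. Therefore
$$\operatorname{div}\sigma_u(\tilde{\mathbf u})=bM\nabla\zeta\quad\text{in }\Omega.\tag{5.5}$$
Taking the divergence gives $(\lambda_u+2\mu)\Delta\operatorname{div}\tilde{\mathbf u}=bM\Delta\zeta$. With (5.2), we deduce
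$$\Delta q_m=c_0\Delta\zeta+c_1\Delta'w\,\delta_\Gamma,\qquad c_0=M\frac{\lambda+2\mu}{\lambda_u+2\mu},\quad c_1=\frac{2bM\vartheta}{1+\vartheta}.$$
Subtracting the two matrix flow equations, we find that $\zeta$ solves a heat equation, as is classical in homogeneous poroelasticity [15]:
$$\partial_t\zeta-\kappa c_0\Delta\zeta=g\,\delta_\Gamma,\qquad g=\kappa c_1\Delta'w+2T_f(q_f-q_m).$$
By scaling and the Sobolev and trace embeddings, $\|g(t)\|_{L^4(\Gamma)}\lesssim\ell^{-3/2}=t^{-3/5}$.

The heat kernel of $\mathbb R^3$ factors into a normal and a tangential kernel. Hence, for $s\le T$,
$$\|e^{s\kappa c_0\Delta}(g\delta_\Gamma)\|_{C^{1/20}}\lesssim s^{-\frac12-\frac14-\frac1{40}}\|g\|_{L^4(\Gamma)}.$$
The whole-space Duhamel integral $\zeta_1$ of $g\delta_\Gamma$ thus satisfies
$$\|\zeta_1(t)\|_{C^{1/20}}\lesssim\int_0^t(t-s)^{-31/40}s^{-3/5}\,ds\lesssim t^{-3/8}.$$
The function $\zeta-\zeta_1$, extended by zero to $t<0$, is integrable and solves the homogeneous heat equation in $\Omega$. Its derivatives are therefore bounded on compact subsets of $\Omega$. So $\zeta=O(t^{-3/8})$ in $C^{1/20}$ near $\overline\Gamma$.

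The interior Schauder estimate for (5.5) gives the same bound for $\nabla\tilde{\mathbf u}$. The first claim now follows from (5.4) and (5.1).

*Step 2: the fracture pressure.* Subtracting the two fracture equations gives, for all $\varphi\in H^1(\Gamma)$,
$$\int_\Gamma\big(k_0\nabla_\Gamma q_f+(k(d_0+w)-k_0)\nabla_\Gamma p_f^\sharp\big)\cdot\nabla_\Gamma\varphi+\int_\Gamma\big(2T_f(q_f-q_m)+\partial_tw\big)\varphi=0.$$
On the support of $w$, we have $p_f^\sharp=\ell^{-1}P(y)+N_{\mathbf v}$. By its definition, $Q$ satisfies $k_0\nabla Q+(k(d_0+W)-k_0)\nabla P=0$. Hence $\tilde q=q_f-\ell^{-1}Q(y)$ solves
$$\int_\Gamma\big(k_0\nabla_\Gamma\tilde q\cdot\nabla_\Gamma\varphi+2T_f\tilde q\varphi\big)=\int_\Gamma\big(g_0\varphi+\mathbf g_1\cdot\nabla_\Gamma\varphi\big),$$
with
$$g_0=2T_f\big(q_m-\ell^{-1}Q(y)\big)-\partial_tw,\qquad\mathbf g_1=-(k(d_0+w)-k_0)\nabla_\Gamma N_{\mathbf v}.$$
Since $\Gamma$ is two-dimensional, Stampacchia's $L^\infty$ estimate [16] gives
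$$\|\tilde q\|_{L^\infty}\lesssim\|g_0\|_{L^{8/7}}+\|\mathbf g_1\|_{L^\infty}.$$
The terms $\|\mathbf g_1\|_{L^\infty}$ and $\|\ell^{-1}Q(y)\|_{L^{8/7}}$ are bounded. For the others,
$$\|\partial_tw\|_{L^{8/7}}\lesssim\ell^{7/4}/t=\ell^{-3/4},\qquad\|q_m\|_{L^2(\Gamma)}\lesssim\|q_m\|_{L^2(\Omega)}^{1/2}\|q_m\|_{H^1(\Omega)}^{1/2}\lesssim\ell^{-1/2}.$$
Thus $\|\tilde q\|_{L^\infty}\lesssim\ell^{-3/4}=t^{-3/10}$. ∎

*Proof of Theorem 5.1.* By Proposition 5.3 and Lemma 5.2,
$$
\begin{aligned}
N^\flat-p_f^\flat&=(N^\sharp-p_f^\sharp)+q_f-(N^\sharp-N^\flat)\\
&=\ell^{-1}(J+Q-E\Lambda W)(y)+O(t^{-3/8})\ \ge\ c_*t^{-2/5}-Ct^{-3/8}.
\end{aligned}
$$
Since $2/5>3/8$, this is positive for small $t$. After reducing $T$, condition (5.3) holds. So $p^\flat$ is a second weak solution with the same data as $p^\sharp$. ∎

## 6 Conclusions

With a positive aperture at contact, the single-phase poro-mechanical model with the cubic law is globally well-posed in dimension two. The finite element scheme converges without extraction of subsequences, and its error is estimated without assuming any regularity of the solution. In dimension three, the same hypotheses do not determine the solution, even among solutions with a bounded aperture and the time regularity (4.1). No error estimate like that of Theorem 4.1 can therefore hold for all such solutions.

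The source in Theorem 5.1 has finite energy, but it is singular at $t=0$ and is not square integrable. Uniqueness in dimension three for smooth sources is not settled here. The two-dimensional theorem does not cover sources that are only measurable in time, a contact aperture vanishing at the tips, friction, or two-phase flow.
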